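\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\bp}{{\bf p}}
\newcommand{\proof}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\Box$\medbreak}

\title{\sc Rigidity of conservative systems on $S^2$ with an integral cubic in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

A conservative system on a surface has a Hamiltonian $H=K+V$, where $K$ is a positive definite quadratic form in momenta and $V$ is a function on the surface. Among closed orientable surfaces, only the sphere and the torus carry such systems with a nontrivial polynomial integral \cite{Kol}. Integrals of degree one and two are well understood, but degree three is not \cite{BMMT}. The even and odd parts of an integral are integrals, so by a {\em cubic integral} we mean a nonzero integral $F=F_3+F_1$, with $F_j$ homogeneous of degree $j$ in momenta.

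The classical example on $S^2$ is the case of Goryachev--Chaplygin, see \cite{BKF}. Selivanova \cite{Se1} added the family
\begin{equation}\label{sel}
H_\tau=\Theta'^2(p_\varphi^2+p_y^2)+\Theta'^2(\Theta-\Theta'')\cos\varphi,\qquad 0<\tau<T,
\end{equation}
where $\Theta(y)$ solves
$$\Theta'\Theta'''=\Theta\Theta''-2\Theta''^2+\Theta'^2+\Theta^2,\qquad \Theta(0)=0,\ \Theta'(0)=1,\ \Theta''(0)=\tau .$$
Further systems were found in \cite{Se2,DM,Ts}, and Valent \cite{Val} integrated the equations explicitly. The completeness statements of \cite{Se2,Val} assume that the metric is of revolution, that the potential contains only the first harmonic in $\varphi$, and that $F$ has a prescribed form. Kiyohara's examples \cite{Kiy} are of another kind: they are geodesic flows, and they are not analytic.

Our purpose is to find {\em all} real-analytic systems near $H_\tau$ that have a cubic integral, with no assumption on the form of the metric, the potential or the integral.

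The answer is as follows. Let $c$ be a cubic polynomial and $V$ a nonconstant affine function on $\R^3$. Let $X$ be a connected open piece of the surface $c=0$ on which $\nabla c\ne0$ and the Hessian $c''$ is positive definite on tangent planes. A covector at $x\in X$ is a vector $\bp\in\R^3$ modulo $\nabla c$, so the tangent vector $v=\bp\times\nabla c$ is well defined. Define forms $K$, $F_3$, $F_1$ of degrees $2,3,1$ on $T^*X$ by
\begin{equation}\label{fam}
c(x+v)=K+F_3,\qquad V(x+v)=V+F_1 .
\end{equation}
We call $H=K+V$ a {\em cubic surface system}. If $X$ is compact, it is a strictly convex sphere, and we call $H$ an {\em oval system}. Oval systems have a cubic integral, depend on nine parameters, and include the $H_\tau$. The main result is the converse.

\medbreak
{\em Every $H_\tau$, and every member of an open dense set of oval systems, has a $C^\infty$ neighbourhood in which a real-analytic conservative system on $S^2$ has a cubic integral if and only if it is isomorphic to an oval system.}
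\medbreak

The precise statements are Theorems \ref{main} and \ref{examples}. Isomorphisms are those induced by diffeomorphisms of the surfaces.

We proceed in four steps. Section 2 treats the systems (\ref{fam}). In Section 3 an arbitrary system with a cubic integral is converted into a family of solutions $Q$ of the dispersionless Boussinesq equation, and we show that $Q_{zzz}=0$ forces the form (\ref{fam}). In Section 4 we show that one suitable complex point at which $K$ degenerates makes $Q_{zzz}$ vanish, together with every solution of the same shape of the linear equation it satisfies. Section 5 passes to nearby systems.

Some ingredients have predecessors. The equations for a cubic integral in conformal coordinates go back to Hall \cite{Hall}, and their overdetermined character in the presence of a potential is pointed out in \cite{MS}. The Boussinesq equation is known to govern cubic integrals in one and a half degrees of freedom, see \cite{Koz}. Cubic surfaces occur in a related setting, the stationary Veselov--Novikov equation, in \cite{Fer}. The polynomials $f$ and $g$ of Section 2 appear in \cite{Val}.

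\section{\bf Conservative systems on cubic surfaces}

This section collects what we need about the systems (\ref{fam}). Our sign convention is $\{A,B\}=A_p\cdot B_x-A_x\cdot B_p$.

\begin{theo}\label{family}
{\rm (a)} For a cubic surface system, $F=F_3+F_1$ commutes with $H$.

{\rm (b)} A diffeomorphism $X\to\tilde X$ that takes $(H,F)$ to $(\tilde H,\tilde F)$ is the restriction of an affine map that takes $(c,V)$ to $(\tilde c,\tilde V)$.

{\rm (c)} The system $H_\tau$ is isomorphic to the oval system with
\begin{equation}\label{selc}
c=x_1^2+x_2^2-f(x_3),\quad f=\tau^2-\frac{x_3^2}{4}-\frac{x_3^3}{12},\quad V=x_1 ,
\end{equation}
and $\tau^2<1/3$.
\end{theo}

\proof (a) Write $c_k$, $c_{kl}$ for the partial derivatives of $c$. The function $v_i$ is the momentum of the vector field $\varepsilon_{ijk}c_k\partial_j$. This is the Hamiltonian field of $x_i$ for the bracket $[x_i,x_j]=\varepsilon_{ijk}c_k$ on $X$. Hence
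$$\{x_i,x_j\}=0,\quad \{v_i,x_j\}=\{x_i,v_j\}=\varepsilon_{ijk}c_k,\quad \{v_i,v_j\}=\varepsilon_{ijk}c_{kl}v_l ,$$
and
$$\{x_i+\lambda v_i,\,x_j+\mu v_j\}=\varepsilon_{ijk}\big((\lambda+\mu)c_k+\lambda\mu\, c_{kl}v_l\big).$$
Let $\Phi_\lambda=\lambda^2H+\lambda^3F$ be the value and $n_\lambda$ the gradient of $c+\lambda^2V$ at the point $x+\lambda v$. Then $n_\lambda=\nabla c+\lambda c''v+\lambda^2n$, with $n$ independent of $\lambda$. Therefore
$$\mu^2n_\lambda-\lambda^2n_\mu=(\mu-\lambda)\big((\lambda+\mu)\nabla c+\lambda\mu\,c''v\big),$$
and $(\mu-\lambda)\{\Phi_\lambda,\Phi_\mu\}=\det(n_\lambda,n_\mu,\mu^2n_\lambda-\lambda^2n_\mu)=0$.

(b) The map $\bp\mapsto v$ is given by a bivector on $X$. Where $dV\neq0$, this bivector is determined by $F_1=dV(v)$. So the diffeomorphism preserves it, and also preserves $K$ and $F_3$ regarded as forms on tangent planes.

At a point of $X$ take affine coordinates $(v,n)$, where $n=dc$. Then $X$ is the graph
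$$n=-K(v)-F_3(v)+K(v)\ell(v)+O(|v|^4)$$
with $\ell$ linear. Up to sign, the volume form of $\R^3$ is the product of $dn$ and the area form dual to the bivector. So our data determine the Blaschke metric and the Pick form of $X$. By Radon's theorem, these determine a strictly convex surface up to an affine map \cite[Ch.~II]{NS}. This map takes $(c,V)$ to $(\tilde c,\tilde V)$ by (\ref{fam}), because the points $x+v$ fill a set with nonempty interior.

(c) Let $f$ be any cubic and put $g=f'^2-2ff''$. In the coordinates $x_3,\varphi$ on the surface $x_1^2+x_2^2=f(x_3)$, formula (\ref{fam}) gives
\begin{equation}\label{rot}
K=4fp_3^2+\frac{g}{f}\,p_\varphi^2,\qquad F_3=\frac43f'''p_\varphi^3 .
\end{equation}
Put $U=\Theta'^2(\Theta-\Theta'')$. The equation for $\Theta$ gives $\Theta'U'=-\Theta U$. Since $U(0)=-\tau$, we have $U<0$. Define $x_3$ by $dx_3/dy=-2U/\Theta'$ and $x_3=0$ at $y=0$, and regard $f=U^2$ as a function of $x_3$. Its first three derivatives are
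$$U\Theta,\qquad \tfrac12(\Theta^2-\Theta'^2),\qquad -\tfrac12 .$$
So $f$ is the polynomial in (\ref{selc}), and $\Theta'^2=g/f$. Thus (\ref{sel}) has the kinetic energy (\ref{rot}) and the potential $-\sqrt f\cos\varphi$, which becomes $x_1$ after a rotation by $\pi$.

At the poles of the sphere $U\to0$ and $\Theta'\to\infty$, so $x_3$ runs between two roots of $f$. They are simple, since $g/f$ is bounded near a double root. This means that $\tau^2<1/3$. Conversely, for $0<\tau^2<1/3$ the two roots of $f$ adjacent to $0$ are simple. Between them $g>0$, because $g'=f$ and $g=f'^2$ at the roots. So (\ref{selc}) has an oval. \qed

\section{\bf Reduction to the Boussinesq equation}

Here $H=K+V$ is any smooth system with a cubic integral $F$. Thus
$$\{K,F_3\}=0,\qquad \{K,F_1\}+\{V,F_3\}=0,\qquad\{V,F_1\}=0 .$$
Put $\alpha=K(dV)$ and $a=F_3(dV)$. We work near a point $o$ where $a\ne0$.

Choose a coordinate $t$ that is constant along the gradient lines of $V$, with $t(o)=0$. Let $p,q$ be the momenta conjugate to $V,t$. In Sections 3 and 4 a prime denotes $\partial/\partial V$ and a dot denotes $\partial/\partial t$ in the coordinates $(V,t)$. We have
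$$K=\alpha p^2+\beta q^2,\qquad F_3=ap^3+bp^2q+\gamma pq^2+\delta q^3,\qquad F_1=uq .$$
The equation $\{K,F_1\}+\{V,F_3\}=0$ reads
\begin{equation}\label{e1}
3a=-u\dot\alpha,\qquad b=\alpha u',\qquad \gamma=2\beta\dot u-u\dot\beta .
\end{equation}
In particular $u\dot\alpha\ne0$. The coefficients of $p^4$ and $p^3q$ in $\{K,F_3\}$ give
\begin{equation}\label{e2}
2\alpha a'-3\alpha'a=\dot\alpha b,\qquad \alpha b'-\alpha'b+\beta\dot a=\dot\alpha\gamma .
\end{equation}

\begin{lem}\label{unique}
Near $o$, every cubic integral $\hat F$ is a constant multiple of $F$.
\end{lem}

\proof Write $\hat u=\nu u$. By (\ref{e1}),
$$\hat a=\nu a,\qquad \hat b=\nu b+\alpha u\nu',\qquad \hat\gamma=\nu\gamma+2\beta u\dot\nu .$$
The first equation of (\ref{e2}) now gives $5\alpha a\nu'=0$, and then the second gives $7\beta a\dot\nu=0$. So $\nu$ is constant and $\hat F-\nu F=\delta_1q^3$. The coefficient of $p^2q^2$ in $\{K,\delta_1q^3\}$ is $-3\dot\alpha\delta_1$, so $\delta_1=0$. \qed

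Put $\kappa=(3a)^{1/3}$. By (\ref{e1}) and the first equation of (\ref{e2}), $a^2u^3/\alpha^3$ depends only on $t$. A change of $t$ multiplies $u$ by a function of $t$, so we may normalize $t$ by
$$\alpha=u\kappa^2 .$$
Thus $dt$ is the form that vanishes on ${\rm grad}\,V$ and takes the value $\alpha/\kappa^2$ on the vector field $F_1$. Define $W$ and $D$ by $\beta=u^2\kappa W$ and $\gamma=-u^2\kappa D$. The second equation of (\ref{e2}) and the last equation of (\ref{e1}) become
\begin{equation}\label{WD}
\dot W=u'',\qquad D=u\dot W+uW\dot\kappa/\kappa .
\end{equation}

Let $m$ be a parameter and put $e=m-V$. By (\ref{WD}), there is a function $z$, affine in $m$, with
$$\dot z=u+eu',\qquad z'=eW,\qquad z(o)=0 .$$
Where $e\ne0$, the pair $(t,z)$ is a coordinate system. Subscripts $t,z$ denote derivatives in these coordinates, with $m$ fixed. Thus $A_z=A'/(eW)$ and $A_t=\dot A-\dot zA_z$. Put
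$$s=\dot z+\frac{e\kappa p}{uq},\qquad R=\frac{e^3F_3+e^2KF_1}{F_1^3},\qquad Q=\dot z^2+De^2 .$$

\begin{theo}\label{bous}
We have $R=\frac13s^3-Qs+P$, where $P$ is independent of the momenta and has degree at most $3$ in $m$. For every $m$,
\begin{equation}\label{B}
P_z=Q_t,\qquad P_t=QQ_z .
\end{equation}
The function $J=Q_{zzz}$ satisfies
\begin{equation}\label{L}
J_{tt}=QJ_{zz}+5Q_zJ_z+10Q_{zz}J ,
\end{equation}
and has the form
\begin{equation}\label{shape}
J=j_1e^{-1}+j_2e^{-2}+j_3e^{-3}
\end{equation}
with coefficients independent of $m$. If $j_3\equiv0$, then $j_2\equiv0$.
\end{theo}

\proof With $\xi=s-\dot z$, substitution gives
$$R=\tfrac13\xi^3+\dot z\,\xi^2-De^2\xi+e^2\kappa W+e^3\delta/u^3 .$$
This proves the first claim.

Let $M=e^3F_3+e^2KF_1$. Using $\{K,F_1\}=\partial_pF_3$ and $\{K,e\}=-\partial_pK$, we find
$$F_1\{K,M\}-3M\{K,F_1\}=-(3e^2F_3+2eKF_1)(e\,\partial_pF_3+F_1\partial_pK).$$
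The last factor is $e^{-2}\partial_pM$. So $\{K,R\}$ vanishes wherever $\partial_pR$ does, that is, for $s^2=Q$. Here we allow complex momenta.

On the other hand, $\{K,t\}=2\beta q$ and $\{K,z\}=2\beta qs$. Regarding $R$ as a function of $(t,z,s)$, we conclude that $R_t+sR_z=0$ for $s^2=Q$. In other words,
$$P_t-QQ_z+s(P_z-Q_t)=0\qquad\mbox{for } s=\pm\sqrt Q .$$
This gives (\ref{B}) where $Q\neq0$, and hence everywhere, since $Q$ is a nonzero polynomial in $m$. It follows that $Q_{tt}=(Q^2/2)_{zz}$, and three differentiations in $z$ give (\ref{L}).

Finally, by (\ref{WD}),
\begin{equation}\label{Qz}
Q_z=\frac{2\dot z\dot W+D'e-2D}{W}=N+N_1e,\qquad N=-\frac{2u\dot\kappa}{\kappa},
\end{equation}
with $N_1$ independent of $m$. Hence $Q_{zz}=\rho+\sigma/e$, where $\rho=N_1'/W$ and $\sigma=(N'-N_1)/W$. Therefore
$$j_1=\rho'/W,\qquad j_2=\sigma'/W,\qquad j_3=\sigma/W .$$
The remaining claims follow. \qed

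\begin{theo}\label{recon}
If $J\equiv0$, then near $o$ the pair $(H,F)$ is isomorphic to a pair given by (\ref{fam}). The polynomial $c$ and the image of $o$ depend continuously on a finite jet of $(H,F)$ at $o$.
\end{theo}

\proof Now $\sigma=0$ and $\rho=2r(t)$. Since $Q_z$ is affine and $Q$ is quadratic in $m$, we get
\begin{equation}\label{quad}
Q=r(t)z^2+k(t,m)z+l(t,m),
\end{equation}
where $k$ and $l$ have degrees at most $1$ and $2$ in $m$. By (\ref{B}),
$$P=\tfrac13\dot rz^3+\tfrac12\dot kz^2+\dot lz+P_0(t,m),$$
where $P_0$ has degree at most $3$ in $m$. So for each $t$ the function $R$ is a cubic polynomial in $(m,z,s)$. By (\ref{B}), it is a first integral of the system
$$\frac{dm}{dt}=0,\qquad\frac{dz}{dt}=s,\qquad\frac{ds}{dt}=Q_z=2rz+k .$$
This system is affine and preserves volume. Let $\Psi_t:\R^3\to\R^3$ take the value of a solution at time $t$ to its value at time $0$, and let $L_t$ be the linear part of $\Psi_t$. Put $c=R|_{t=0}$. Then $R=c\circ\Psi_t$.

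Let $\zeta$ be the value of $z$ at $m=V$. Then $\dot\zeta=u$ and $z=\zeta+e\zeta'$. Define
$$x(V,t)=\Psi_t(V,\zeta,u).$$
By (\ref{Qz}) and (\ref{e1}), $\dot u-N=\dot\alpha/\kappa^2=-\kappa/u$. Therefore
$$x'=L_t(1,\zeta',u'),\qquad \dot x=L_t(0,0,-\kappa/u),$$
and $x$ is an immersion. For $v=u(qx'-p\dot x)$ we obtain $x+v=\Psi_t(m,z,s)$, where $m$, $z$, $s$ are taken at $e=uq=F_1$. For this value of $e$ we have $R=K+F_3$. Hence
$$c(x+v)=K+F_3,\qquad m(x+v)=V+F_1 .$$
In particular, $c$ vanishes on the image of $x$.

It remains to compare $v$ with $\bp\times\nabla c$. Let $n=L_t(0,1,0)$. Then $\det(x',\dot x,n)=\kappa/u$. By (\ref{B}), with all terms taken at $e=0$,
$$\nabla c\cdot n=P_z-uQ_z=\dot Q-2uN=2u(\dot u-N)=-2\kappa .$$
So $\nabla c=-2u\,x'\times\dot x$ and $\bp\times\nabla c=-2v$. After the coordinate $z$ of $\R^3$ is replaced by $-2z$, this becomes $\bp\times\nabla c=v$, and we have (\ref{fam}). The last claim is clear from the construction. \qed

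\section{\bf Behaviour at a parabolic point}

This section is about the continuation of $J$ into the complex domain.

We call a real-analytic pair $(H,F)$ {\em parabolic} if $K$, $V$, $F$ extend holomorphically to a complex surface containing a path, from a real point $o$ to a point $o_*$, with the following properties:
\begin{itemize}
\item[(i)] $V$ is constant and $a\alpha\ne0$ along the path;
\item[(ii)] on the path, $\det K$ vanishes only at $o_*$;
\item[(iii)] at $o_*$, the derivatives of $\det K$ along the level curve of $V$ and along ${\rm grad}\,V$ are both nonzero.
\end{itemize}
Any real point close to $o$ may be used in place of $o$. For the systems (\ref{fam}), the equation $\det K=0$ defines the parabolic curve of the complex cubic surface.

By (i), the functions $\kappa,u,t,z,W,D$ continue holomorphically along the path, $\kappa u\neq0$, and $(V,t)$ are local coordinates at each of its points. Since $\det K=\alpha\beta$, conditions (ii) and (iii) and formula (\ref{WD}) give
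\begin{equation}\label{par}
W=0,\qquad W'\ne0,\qquad D=u\dot W\ne0\qquad\mbox{at }o_* .
\end{equation}

\begin{theo}\label{rigid}
Let $(H,F)$ be parabolic.

{\rm (a)} We have $Q_{zzz}\equiv0$.

{\rm (b)} Let $J$ be any expression of the form (\ref{shape}), with coefficients analytic near $o$, that satisfies (\ref{L}) for all $m$. Then $J\equiv0$.
\end{theo}

\proof In the coordinates $(V,t)$, equation (\ref{L}) reads
$$\ddot J-2\dot z\,(J_z)^{\textstyle\cdot}-(\ddot z+5Q_z)J_z-De^2J_{zz}-10Q_{zz}J=0 .$$
The left side is a Laurent polynomial in $e$. The term $j_ne^{-n}$ contributes a pole of order at most $n+2$, and its contribution to the coefficient of $e^{-n-2}$ is
$$-n\left(2u\Big(\frac{j_n}{W}\Big)^{\textstyle\cdot}+(\dot u+5N)\frac{j_n}{W}+(n+2)\frac{Dj_n}{W^2}\right).$$
Using (\ref{WD}) and (\ref{Qz}), we obtain for $n=3,2,1$ the equations
\begin{equation}\label{transport}
\frac{\partial j_n}{\partial t}+\frac12\left(\frac{\dot u}{u}+(n-8)\frac{\dot\kappa}{\kappa}+n\frac{\dot W}{W}\right)j_n=G_n .
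\end{equation}
Here the derivative is taken with $V$ fixed. The term $G_n$ is a linear differential expression in the $j_l$ with $l>n$, and its coefficients are holomorphic where $W\ne0$.

Suppose that $J\not\equiv0$, and let $n$ be the largest index with $j_n\not\equiv0$. Then $G_n=0$, so
\begin{equation}\label{first}
j_n^2\,u\,\kappa^{n-8}\,W^n=\chi(V)
\end{equation}
for a function $\chi\not\equiv0$ that is holomorphic near $V(o)$. Since $\dot W\ne0$ at $o_*$, the curve $W=0$ is a graph over $V$ near $o_*$. After moving $o_*$ slightly along this curve, we may assume that $\chi(V(o_*))\ne0$.

(a) For $J=Q_{zzz}$ the coefficients $j_n$ are meromorphic near $o_*$, and $n$ is odd by Theorem \ref{bous}. So along the level curve of $V$, the left side of (\ref{first}) has odd order at $o_*$. The right side is a nonzero constant there, which is a contradiction.

(b) Now the coefficients are not known to be meromorphic. But (\ref{transport}) is a triangular system of linear ordinary differential equations along the level curves. So $j_3,j_2,j_1$ continue along the path from $o$, and then along every path in a small neighbourhood of $o_*$ that avoids $W=0$. Equations (\ref{L}) and (\ref{first}) persist. By (\ref{first}), $j_n$ tends to infinity as we approach $o_*$. We show that it stays bounded.

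By part (a), $Q$ has the form (\ref{quad}). The functions $r,k,l$ do not depend on $V$ and are holomorphic where $W\ne0$. Since $W'\ne0$, they are holomorphic near $t_*=t(o_*)$. Thus (\ref{L}) has holomorphic coefficients as an equation in the plane $(t,z)$.

Fix $m\ne V(o_*)$. Since $z'=eW$ and $W'\neq0$, the map $(V,t)\mapsto(t,z)$ has a fold along $W=0$. The image of the fold is a curve $z=z_*(t)$ with slope $\dot z$. We can write
$$y:=z-z_*(t)=\eta^2,$$
where $(t,\eta)$ are coordinates near $o_*$. In the coordinates $(t,y)$, the coefficient of $J_{yy}$ in (\ref{L}) at the image of $o_*$ is $\dot z^2-Q=-De^2$. It is nonzero by (\ref{par}).

We now use the Cauchy--Kovalevskaya theorem for linear equations, in which the domain of existence does not depend on the data \cite[\S9.4]{Hor}. For small $\varepsilon>0$ it gives $\varepsilon'>0$ with the following property. If $y_0$ is small, every solution holomorphic near the disc $y=y_0$, $|t-t_*|\le\varepsilon$ extends holomorphically to
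$$|y-y_0|<\varepsilon',\qquad |t-t_*|<\varepsilon/2 .$$

Take a short segment $I$ that ends at $o_*$, lies on the curve $t=t_*$, and satisfies $|y|<\varepsilon'/2$. Fix a branch of $j_1,j_2,j_3$ along $I\setminus\{o_*\}$. The disc $\eta={\rm const}$ through the initial point of $I$ avoids $W=0$, so $J$ is holomorphic near it. Hence $J$ is bounded on $I$.

We may use the same segment for three different values of $m$. Then $j_1,j_2,j_3$ are bounded on $I$, and this contradicts (\ref{first}). \qed

\section{\bf Integrable perturbations on $S^2$}

We can now describe the systems with a cubic integral that are close to a parabolic one.

\begin{theo}\label{main}
Let $(H,F)$ be a real-analytic parabolic pair on $S^2$. Then $H$ has a $C^\infty$ neighbourhood with the following properties. Every smooth conservative system $\tilde H$ in it that has a cubic integral is isomorphic, on some open subset of $S^2$, to a cubic surface system. If $H$ is an oval system and $\tilde H$ is real-analytic, then $\tilde H$ is isomorphic to an oval system on the whole sphere.
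\end{theo}

\proof We first choose the point $o$. By (\ref{par}), $\gamma\ne0$ at $o_*$. If $K$ divided $F_3$ identically, we would have $\gamma=a\beta/\alpha$, and this vanishes at $o_*$. So, after moving $o$, we may assume that at $o$ we have $\gamma\ne0$ and $K$ does not divide $F_3$.

\medbreak\noindent
{\em The equations are of finite type.} In a conformal coordinate $w$, the coefficient of $p_w^3$ in $F_3$ is holomorphic \cite{Kol}. It is nonzero at $o$, so we can choose $w$, with $w(o)=0$, to make it equal to $1/3$. Write $K=p_wp_{\bar w}/\lambda$. On the level $H=E$ we have
$$p_wp_{\bar w}=\Lambda:=\lambda(E-V),\qquad F=\tfrac13(p_w^3+p_{\bar w}^3)+Bp_w+\bar Bp_{\bar w},$$
where $\Lambda=\Lambda_0+E\Lambda_1$ and $B=B_0+EB_1$. The condition $\{H,F\}=0$ is equivalent to
\begin{equation}\label{flat}
B_{\bar w}+\Lambda_w=0,\qquad (\Lambda B)_w+(\Lambda\bar B)_{\bar w}=0\qquad\mbox{for all }E .
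\end{equation}
This is a quasilinear first order system for $U=(\Lambda_0,\Lambda_1,B_0,B_1)$, that is, for six real functions.

We claim that its symbol at $o$ is injective for every complex covector $(\xi,\eta)\ne0$. An element of the kernel is a triple $X_0,X_1,X_2$ of polynomials in $E$ such that
$$\xi X_0+\eta X_1=0,\quad \eta X_0+\xi X_2=0,\quad (B\xi+\bar B\eta)X_0+\Lambda(\xi X_1+\eta X_2)=0 .$$
If $\xi\eta=0$, the triple is zero. If $\xi\eta\ne0$ and the triple is nonzero, then
$$\xi\eta(B\xi+\bar B\eta)-\Lambda(\xi^3+\eta^3)=0\qquad\mbox{for all }E .$$
At $E=V$ this says that $F_1$ vanishes on $(\xi,\eta)$, so we may take $(\xi,\eta)=dV$. The coefficient of $E$ is then $\lambda$ times the derivative of $F_3$ in the direction $dV$ at the covector $(i\xi,-i\eta)$. That covector is orthogonal to $dV$, so the coefficient is a nonzero multiple of $\gamma$. This contradiction proves the claim.

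By the Nullstellensatz, the rows of the symbol generate all vectors of forms of some degree $d$. Therefore the differentiated equations (\ref{flat}) express all derivatives of $U$ of order $d$ as analytic functions of its $(d-1)$-jet. This holds near the $(d-1)$-jet $\theta_0$ of our solution at $o$.

Integrating these equations along rays from $w=0$, we get a function $U(w;\theta)$ that is jointly analytic for small $w$ and for $\theta$ near $\theta_0$. Every smooth solution of (\ref{flat}) whose jet at $0$ is $\theta$ coincides with $U(\cdot\,;\theta)$ near $0$.

\medbreak\noindent
{\em Nearby solutions have $J\equiv0$.} Let $S$ be the set of $\theta$ for which $U(\cdot\,;\theta)$ solves (\ref{flat}). Let $S_0\subset S$ be the subset on which $j_1,j_2,j_3$ vanish identically. The vector fields $\partial/\partial V$, $\partial/\partial t$ and the functions $u,\kappa,W,D$ are built algebraically from $K,dV,F$. So the $j_n$ are given by analytic functions of $(w,\theta)$, and $S$, $S_0$ are real-analytic sets. By Theorem \ref{rigid}(a), $\theta_0\in S_0$.

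Suppose that $\theta_0$ lies in the closure of $S\setminus S_0$. The curve selection lemma for semianalytic sets \cite{Loj} gives an analytic arc $\theta(\varepsilon)$ with $\theta(0)=\theta_0$ and $\theta(\varepsilon)\in S\setminus S_0$ for $\varepsilon>0$. Along this arc,
$$j_n=\varepsilon^\nu\big(j_n^*+O(\varepsilon)\big),\qquad n=1,2,3,$$
for some integer $\nu$, where the $j_n^*$ are analytic and not all zero.

Equation (\ref{L}) is a linear system for $j_1,j_2,j_3$, and its coefficients are analytic in $\varepsilon$. Divide it by $\varepsilon^\nu$ and let $\varepsilon\to0$. We find that $\sum j_n^*e^{-n}$ is a nonzero solution of (\ref{L}) for the pair $(H,F)$. This contradicts Theorem \ref{rigid}(b). Hence $S=S_0$ near $\theta_0$.

\medbreak\noindent
{\em Conclusion.} Let $H^i\to H$ in $C^\infty$, and let $F^i$ be cubic integrals of $H^i$. It is enough to prove the assertions for a subsequence. Normalize the coefficients of $F^i$ to have sup norm $1$.

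The equation $\{H,F\}=0$ is a linear first order system for the coefficients of $F$. Its symbol is multiplication by a nonzero linear form, which is injective. By elliptic estimates, a subsequence of $F^i$ converges in $C^\infty$ to a cubic integral of $H$. This limit is analytic by elliptic regularity, so it is a nonzero multiple of $F$ by Lemma \ref{unique}. After rescaling, $F^i\to F$.

The coordinates $w$ of the pairs $(H^i,F^i)$ then converge near $o$, and their jets tend to $\theta_0$. So for large $i$ these jets lie in $S_0$. By Theorem \ref{recon}, $H^i$ is isomorphic near $o$ to a cubic surface system with polynomial $c^i$. This proves the first assertion.

Now let $H$ be an oval system. Theorem \ref{recon} also applies to $H$, and gives a polynomial $c^0$ with $c^i\to c^0$. By Theorem \ref{family}(b), the image of $o$ lies on an oval of $c^0$. So for large $i$ the polynomial $c^i$ has an oval $X^i$ close to it, and $X^i$ contains the image of a neighbourhood of $o$.

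If $H^i$ is analytic, we have a local isometry between two complete, simply connected, analytic Riemannian manifolds, $S^2$ and $X^i$. Such a local isometry extends to a global one \cite[Ch.~VI, \S6]{KN}. The potentials agree on an open set, and hence everywhere. \qed

It remains to see that the theorem applies to the systems named in the introduction. Call two systems {\em equivalent} if they are isomorphic after a change $K\mapsto\lambda K$, $V\mapsto\mu V+\nu$, with $\lambda>0$ and $\mu\neq0$.

\begin{theo}\label{examples}
All the systems $H_\tau$, and the case of Goryachev--Chaplygin, are parabolic. The parabolic oval systems form an open dense subset of all oval systems. Up to equivalence they depend on nine parameters, and they have no linear integral. Systems sufficiently close to $H_\tau$ have no quadratic integral except for combinations of the energy and a constant.
\end{theo}

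\proof The smooth points of an irreducible complex curve form a connected set. So it is enough to find an irreducible complex level curve of $V$ that contains a real arc and a point with $a\alpha\ne0$, $\det K=0$ and (iii).

For (\ref{selc}), the level curve $x_1=h$ is the irreducible cubic $x_2^2=f(x_3)-h^2$. By (\ref{rot}), $\det K=4g$. At a root of $g=f'^2-2ff''$ we have $f\ne0$, because the roots of $f$ are simple. We also have $f'\ne0$ there, because $f'$ and $f''$ have no common root. Since $g'=f$, the root of $g$ is simple. For generic $h$ we have $x_1x_2\ne0$ at the corresponding points of the curve. Then
$$V_\varphi=-x_2\ne0,\qquad V_{x_3}=\frac{f'x_1}{2f}\ne0,\qquad \alpha=4fV_{x_3}^2,\qquad a=\tfrac23x_2^3 ,$$
which gives all the required conditions.

In the case of Goryachev--Chaplygin, in the form given in \cite{DM},
$$K=\tfrac12\big(p_\theta^2+(\cot^2\theta+4)p_\varphi^2\big),\qquad V=\sin\theta\sin\varphi,\qquad F_3=Kp_\varphi-2p_\varphi^3 .$$
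The level curves on the complex sphere are conics, and $\det K$ has a simple zero at $\cot^2\theta=-4$. On a generic level curve, $V_\theta V_\varphi\ne0$ at these points. There $\alpha=\frac12V_\theta^2$ and $a=\frac12V_\varphi\cos^2\theta$, so the conditions hold again.

For oval systems, parabolicity is clearly an open condition on $(c,V)$. To prove density, consider the complex triples $(c,V,h)$ for which the curve $c=0$, $V=h$ is an irreducible cubic and contains a point as above. They form a constructible set. It is open in the usual topology, and it is nonempty by the first example. So it contains a nonempty Zariski open set, whose real points are dense.

The pairs $(c,V)$ form a space of dimension $24$. On it acts the group of dimension $15$ generated by affine maps of $\R^3$, positive scalings of $c$, and the changes $V\mapsto\mu V+\nu$. This group preserves the equivalence class of the system.

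Conversely, let two parabolic oval systems be equivalent. Using the group, we may assume that they are isomorphic. Their integrals are then proportional by Lemma \ref{unique}. Replacing $c$ by $\lambda^{-2}c$ and applying an affine map of determinant $\lambda^{-3}$ preserves $H$ and multiplies $F$ by $\lambda$. So we may assume that the integrals agree, and Theorem \ref{family}(b) shows that the two pairs lie in one orbit.

By Lemma \ref{unique} there is no linear integral. This also shows that the stabilizers are discrete. Indeed, a one-parameter subgroup of a stabilizer preserves the oval, hence the volume, hence $c$ and $V$. It would therefore give a linear integral. The number of parameters is thus $24-15=9$.

Finally, suppose that $H^i\to H_\tau$ and that each $H^i$ has an even integral of degree at most two that is not a combination of $H^i$ and $1$. Take its coefficients to be of unit length in $L^2$ and orthogonal to those of $H^i$ and $1$. Elliptic estimates, as above, give in the limit an integral of $H_\tau$ with the same properties. By \cite{Se1} there is none. \qed

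\noindent
{\bf Comment.} Some hypothesis on $H$ is needed in Theorem \ref{main}. If the oval is a surface of revolution and $V$ is the height along its axis, then every rotationally symmetric perturbation has the integral $p_\varphi^3$.

Two questions are left open. For perturbations that are only smooth, we obtain the form (\ref{fam}) on an open subset, not on the whole sphere. More importantly, the theorem is not a global classification. We do not know whether every real-analytic system on $S^2$ with a nonconstant potential, a cubic integral and no linear integral is, on some open subset, a cubic surface system. By Theorem \ref{main}, a counterexample can be neither parabolic nor close to a parabolic system.

\begin{thebibliography}{99}

\bibitem{BKF} A.V. Bolsinov, V.V. Kozlov, A.T. Fomenko, The Maupertuis principle and geodesic flows on the sphere arising from integrable cases in the dynamics of a rigid body, Russian Math. Surveys 50 (1995), 473--501.

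\bibitem{BMMT} A. Bolsinov, V.S. Matveev, E. Miranda, S. Tabachnikov, Open problems, questions, and challenges in finite-dimensional integrable systems, arXiv:1804.03737.

\bibitem{DM} H.R. Dullin, V.S. Matveev, A new integrable system on the sphere, arXiv:math/0406209.

\bibitem{Fer} E.V. Ferapontov, Stationary Veselov--Novikov equation and isothermally asymptotic surfaces in projective differential geometry, arXiv:math/9805011.

\bibitem{Hall} L.S. Hall, A theory of exact and approximate configurational invariants, Physica D 8 (1983), 90--116.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{Kiy} K. Kiyohara, Two-dimensional geodesic flows having first integrals of higher degree, Math. Ann. 320 (2001), 487--505.

\bibitem{KN} S. Kobayashi, K. Nomizu, Foundations of Differential Geometry I, Interscience, 1963.

\bibitem{Kol} V.N. Kolokoltsov, Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities, Math. USSR Izv. 21 (1983), 291--306.

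\bibitem{Koz} V.V. Kozlov, Polynomial integrals of dynamical systems with one-and-a-half degrees of freedom, Math. Notes 45 (1989), 296--300.

\bibitem{Loj} S. \L ojasiewicz, Ensembles semi-analytiques, IHES, 1965.

\bibitem{MS} V.S. Matveev, V.V. Shevchishin, Differential invariants for cubic integrals of geodesic flows on surfaces, arXiv:0909.3398.

\bibitem{NS} K. Nomizu, T. Sasaki, Affine Differential Geometry, Cambridge University Press, 1994.

\bibitem{Se1} E.N. Selivanova, New examples of conservative systems on $S^2$ possessing an integral cubic in momenta, arXiv:dg-ga/9711005.

\bibitem{Se2} E.N. Selivanova, On the case of Goryachev--Chaplygin and new examples of integrable conservative systems on $S^2$, arXiv:math/9801124.

\bibitem{Ts} A.V. Tsiganov, On a family of integrable systems on $S^2$ with a cubic integral of motion, arXiv:nlin/0410014.

\bibitem{Val} G. Valent, On a class of integrable systems with a cubic first integral, Comm. Math. Phys. 299 (2010), 631--649; see also arXiv:1002.2033.

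\end{thebibliography}

\end{document}
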